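\documentclass[paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{subsection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ic}{\mathrm i}
\newcommand{\T}{\mathsf T}
\newcommand{\JJ}{\mathbb J}
\newcommand{\Db}{\overline D}
\newcommand{\Dirac}{\slashed D}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,k}(A)}
\newcommand{\Sbar}{\overline{\mathfrak M}}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Isom}{Isom}

\title{Super $J$-holomorphic Curves:\\ Compactification of the Moduli Space}
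\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a closed symplectic manifold with a tame almost complex structure $J$. We compactify the moduli space of super $J$-holomorphic curves in $N$ in every genus and construct a compatible system of smooth super Kuranishi charts on the compactification. Neither transversality nor integrability is assumed. The boundary is not the one suggested by algebraic geometry: along a Ramond neck the curve drifts in the direction of the Nijenhuis tensor, and this rules out the algebraic boundary already for plane cubics. The limit of a Ramond neck is instead a flow line of a nilpotent vector field on $\Pi TN$.
\end{abstract}

\section{Introduction}

In this article we compactify the moduli space of super $J$-holomorphic curves for all genera and all closed symplectic targets. These curves were introduced by Ke\ss ler, Sheshmani and Yau~\cite{KSY19}. They are maps from a super Riemann surface $(M,\mathcal D)$ to an almost complex manifold $(N,J)$ whose differential is complex linear on $\mathcal D$. In~\cite{KSY19} the moduli space is constructed over a fixed spin curve under a surjectivity assumption, and its compactification is proposed as the next step towards invariants.

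Two parts of this problem have been treated since. In genus zero, super stable maps and a Gromov topology are defined in~\cite{KSY20}. There the strata of fixed tree type are shown to be superorbifolds under transversality assumptions, but the strata are not glued, and Ramond nodes are left open. The invariants of~\cite{KSY23} are accordingly defined by postulating a localization formula. For projective targets, stable supermaps of any genus form a Deligne--Mumford superstack~\cite{BH25} with a perfect obstruction theory~\cite{BHPR26}. These constructions need an integrable target.

To see what happens without integrability, consider a degenerating family near a node. The neck is a cylinder of length $L\to\infty$ with coordinate $s+\ic t$. On it a super $J$-holomorphic curve consists of a map $\varphi$ and an odd spinor $\psi$, and the first equation reads
\[
\partial_s\varphi+J\partial_t\varphi=-\T(\psi,\psi),
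\]
where $\T$ is a multiple of the Nijenhuis tensor. At a Neveu--Schwarz node, $\psi$ is antiperiodic and decays along the neck. At a Ramond node it has a constant mode, so $\varphi$ is displaced by about $L\,\T(\psi,\psi)$. Ramond nodes occur in every positive genus.

We therefore record the constant mode on the scale $L^{-1/2}$. On this scale the displacement has a finite limit, described by a nilpotent vector field $V$ on $\Pi TN$. A super stable map in our sense (Definition~\ref{def:ssm}) is a super $J$-holomorphic curve on the normalization of a nodal supercurve. Its branches meet at the Neveu--Schwarz nodes. At each Ramond node they are joined by a flow line of $V$ of time one. The main result is:

\begin{thmA}
Let $(N,\omega)$ be a closed symplectic manifold of dimension $2n$, let $J$ be $\omega$-tame, and let $g,k\ge0$ and $A\in H_2(N,\mathbb Z)$. The stack $\Mbar$ of super stable maps of genus $g$ and class $A$ with $k$ Neveu--Schwarz punctures has the following properties.
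\begin{enumerate}
\item[(i)] Its open locus of smooth domains is the moduli stack of super $J$-holomorphic curves with stable body. Its underlying topological space is the compact Hausdorff space of stable spin maps with the Gromov topology.
\item[(ii)] Every point has an open neighbourhood isomorphic to $[\fs^{-1}(0)/\Gamma]$. Here $\Gamma$ is the finite automorphism group of the point, and $\fs\colon U\to E$ is a smooth $\Gamma$-equivariant map from a supermanifold to a super vector space, with
\[
\dim U-\dim E=2(n-3)(1-g)+2c_1(A)+2k\ \big|\ 2c_1(A)+4g-4+2k.
\]
The evaluation maps extend smoothly to $U$.
\item[(iii)] The charts are compatible. For finitely many of them, indexed by $I$, the intersection of their images has a chart $(U_I,\bigoplus_I E_j,\fs_I,\prod_I\Gamma_j)$. For $\emptyset\ne I'\subset I$, the components of $\fs_I$ indexed by $I\setminus I'$ cut out transversally a subsupermanifold that is \'etale over $U_{I'}$.
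\item[(iv)] Where the operators $D_\varphi$ and $\Dirac_\varphi$ of Section~\ref{sec:thick} are surjective one can take $E=0$, so that $\Mbar$ is a smooth superorbifold there, across all strata.
\end{enumerate}
\end{thmA}

Here $\fs^{-1}(0)$ is the functor of smooth maps to $U$ on which $\fs$ vanishes. The virtual dimension is twice the complex one found in~\cite{BHPR26} for projective targets.

The second result shows that the Ramond boundary has to be modified.

\begin{thmB}
Let $\varphi_m\colon C_m\to N$ be $J$-holomorphic maps from smooth spin curves converging to a stable spin map. Suppose that the limit has a Ramond node, with necks of length $L_m$. Let $\Phi_m$ be super $J$-holomorphic curves on the associated split super Riemann surfaces, depending on two odd parameters $\beta_1,\beta_2$, with component fields
\[
\varphi_m+\beta_1\beta_2\,\eta_m,\qquad \beta_1\psi^1_m+\beta_2\psi^2_m .
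\]
Assume that $\eta_m,\psi_m^1,\psi_m^2$ are bounded on compact sets away from the nodes. Then the values $a_m^j$ of $\psi^j_m$ in the middle of the neck are bounded, and
\[
|\T(a^1_m,a^2_m)|\le C/L_m .
\]
If moreover $\psi_m^j\to\psi^j$ away from the nodes, then the Nijenhuis tensor vanishes on the pair of values of $\psi^1,\psi^2$ at the node.
\end{thmB}

In Example~\ref{ex:cubic} we deduce that the algebraic form of the compactification fails for every non-integrable $J$ on $\mathbb{CP}^2$ close to the standard one.

Several ideas of the proof come from the classical theory. Describing necks by their boundary values follows~\cite{KM07,RRS08}. Exponential decay of derivatives in the gluing parameters is the method of~\cite{FOOO16}, and the gluing profile is that of~\cite{HWZ17}. The thickened moduli spaces and their sums are modelled on~\cite{FO99,Par16,MW17}. Flow lines on degenerating necks are known from twisted holomorphic maps~\cite{MT09}. Compactness for related equations with commuting spinors is studied in~\cite{Gro11}, and in~\cite{Zhu09} for Neveu--Schwarz degenerations.

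We do not develop virtual integration over the charts, so no numerical invariants are defined here. Marked Ramond punctures are not treated. As in the classical theory, the smooth structure uses a gluing profile.

The article is organized as follows. Section~\ref{sec:cyl} derives the component equations and solves them on long cylinders. Section~\ref{sec:def} defines super stable maps and shows that the definition does not depend on coordinates. Section~\ref{sec:moduli} constructs the charts and proves both theorems.

\section{Super $J$-holomorphic curves on cylinders}\label{sec:cyl}

\subsection{Component fields}

Throughout, $\Lambda$ is a finitely generated real Grassmann algebra. In coordinates a $\Lambda$-point is the sum of its body and its nilpotent soul. As in~\cite[Section~3]{KSY19}, a map between Banach superdomains is \emph{supersmooth} if it is natural in $\Lambda$ and smooth on $\Lambda$-points, with differentials linear over the even part of $\Lambda$. The implicit function theorem holds for such maps~\cite[Proposition~6.3.2]{Mol10}. Dimensions are real unless stated otherwise.

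We fix a connection $\nabla$ on $N$ with $\nabla J=0$ whose torsion $\T$ is a non-zero constant multiple of the Nijenhuis tensor~\cite[Theorem~IX.3.4]{KN69}. Its curvature is denoted by $R$. The complexification of $\T$ maps $T^{0,1}\times T^{0,1}$ to $T^{1,0}$ and vanishes on mixed pairs.

Let $M\to P$ be a family of super Riemann surfaces with superconformal coordinates $(w,\theta)$, and let $D=\partial_\theta+\theta\partial_w$. For $\Phi\colon M\to N$ put
\[
\Psi=(D\Phi)^{1,0},\qquad \Xi=(\Db\Phi)^{1,0}.
\]
Then $D\Phi=\Psi+\overline\Xi$, and $\Phi$ is super $J$-holomorphic if and only if $\Xi=0$. We have $D^2=\partial_w$ and $[D,\Db]=0$, so the definitions of torsion and curvature give
\begin{equation}\label{eq:ids}
\begin{aligned}
\nabla_D\Xi+\nabla_{\Db}\Psi&=\T(\overline\Xi,\overline\Psi),&
\nabla_{\Db}\Xi&=(\partial_{\bar w}\Phi)^{1,0}+\tfrac12\T(\overline\Psi,\overline\Psi),\\
\nabla_D\Psi&=(\partial_w\Phi)^{1,0}+\tfrac12\T(\overline\Xi,\overline\Xi),&
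\nabla_{\Db}^2&=\nabla_{\bar w}+\tfrac12R(\Db\Phi,\Db\Phi).
\end{aligned}
\end{equation}

Let $\iota\colon\Sigma\times P\to M$ be an underlying even manifold. There is a unique complex vector field $Z$ along $\Sigma$ with $\iota_*Z=\partial_{\bar w}+\chi D+\chi'\Db$. The odd functions $\chi,\chi'$ are the components of the gravitino. Put $\varphi=\Phi\circ\iota$ and $\psi=\iota^*\Psi$. Then $\psi$ is an odd section of $\mathcal L\otimes\varphi^*T^{1,0}N$, where $\mathcal L$ is the spin bundle $\iota^*\mathcal D^\vee$.

The following is a form of the component equations of~\cite{KSY19}. We include the derivation because we also need an inhomogeneous version.

\begin{prop}\label{prop:comp}
The map $\Phi\mapsto(\varphi,\psi)$ is a bijection from super $J$-holomorphic curves to solutions of
\begin{equation}\label{eq:comp}
\begin{aligned}
(Z\varphi)^{1,0}-\chi\psi+\tfrac12\T(\bar\psi,\bar\psi)&=0,\\
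\nabla_Z\psi-\chi\big((\overline Z\varphi)^{1,0}-\bar\chi'\psi\big)+\tfrac12R(\bar\psi,\bar\psi)\psi&=0.
\end{aligned}
\end{equation}
More generally, let $\lambda(e)$ be a smooth section of $\overline{\mathcal D}{}^\vee\otimes T^{1,0}N$ over $M\times N$, depending linearly on a parameter $e$. Then $\Xi=\lambda(e)$ is equivalent in the same way to a system $\mathcal E(\varphi,\psi;e)=0$. This system is affine in the first derivatives, has smooth coefficients, and agrees with~\eqref{eq:comp} for $e=0$ and outside the support of $\lambda$.
\end{prop}

\begin{proof}
The four fields $\varphi$, $\psi$, $a=\iota^*\Xi$ and $f=\iota^*\nabla_{\Db}\Psi$ determine $\Phi$ and can be prescribed freely. Indeed, by the first identity in~\eqref{eq:ids} they amount to the coefficients of $\Phi$ in the two odd directions normal to $\iota$. In the same way, $\Xi'=\Xi-\lambda(e)$ vanishes if and only if
\[
\iota^*\Xi'=0,\qquad\iota^*\nabla_D\Xi'=0,\qquad\iota^*\nabla_{\Db}\Xi'=0,\qquad\iota^*\nabla_{\Db}\nabla_D\Xi'=0 .
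\]

For $e=0$ the first two conditions say $a=f=0$. The third condition is then the first line of~\eqref{eq:comp}, by the second identity in~\eqref{eq:ids}. Applying $\nabla_{\Db}$ to the first identity gives $\iota^*\nabla_{\Db}\nabla_D\Xi=-\iota^*\nabla^2_{\Db}\Psi$. The last two identities turn this into the second line of~\eqref{eq:comp}.

For general $e$ the first two conditions express $a$, and then $f$, as smooth functions of $\varphi,\psi,e$ that involve no derivatives. Insert them into the last two conditions and use the same identities. Once the first two conditions hold, the last two expressions are tensorial, so the system is globally defined.
\end{proof}

\begin{rem}\label{rem:tri}
Over $\Lambda$ these systems are \emph{triangular}. The body has $\psi=0$ and solves a Cauchy--Riemann equation. Each further coefficient in the expansion over $\Lambda$ solves a linear equation. Its operator is the linearization at the body, a real linear Cauchy--Riemann operator. Its right-hand side depends smoothly on coefficients of lower degree and their first derivatives. Hence elliptic regularity, also with parameters, follows by induction on the degree. Smallness assumptions are only ever needed for the body.
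\end{rem}

\subsection{The drift vector field}

Let $X=\Pi TN$, whose points are pairs $(p,\psi)$ with $\psi\in T_p^{1,0}N$ odd. We regard $N$ as the zero section and write $\pi\colon X\to N$ for the projection. Let $\delta_\kappa$ multiply $\psi$ by $\kappa\in\C$, so that $\delta_0=\pi$.

The connection splits $TX$ into horizontal and vertical parts. Let $\JJ$ be the almost complex structure that is $J$ on the first and $\ic$ on the second. Let $V$ be the even vector field with
\[
V^{\mathrm{hor}}=-\T(\bar\psi,\bar\psi)-\T(\psi,\psi),\qquad V^{\mathrm{vert}}=-R(\bar\psi,\bar\psi)\psi .
\]
Write $w=s+\ic t$ and take $\iota$ to be $\theta=0$. Then $\chi=\chi'=0$, and~\eqref{eq:comp} becomes the following equation for $u=(\varphi,\psi)$:
\begin{equation}\label{eq:cyl}
\partial_su+\JJ(u)\partial_tu=V(u).
\end{equation}
Its $t$-independent solutions are the flow lines $\gamma_x(s)=\exp(sV)x$. In particular $V$ depends only on $J$.

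As a derivation of the functions on $X$, the field $V$ raises the degree in $\psi,\bar\psi$ by two. Hence $\exp(sV)$ is polynomial in $s$, it does not move bodies, and it fixes $N$. Moreover $\delta_{-1}$ preserves $V$, the maps $\delta_{\pm\ic}$ reverse it, and for real $\varepsilon$
\begin{equation}\label{eq:hom}
\exp(sV)\,\delta_\varepsilon=\delta_\varepsilon\exp(\varepsilon^2sV).
\end{equation}

For a solution $u$ we write $\mathbf u=(\Phi,\Psi)$ for the corresponding map from the super cylinder to $X$. It is a polynomial in $\theta,\bar\theta$ whose coefficients are smooth functions of $u$ and its derivatives. Let $\boldsymbol\gamma_x$ be the map belonging to $\gamma_x$. Since $(w,\theta)\mapsto(\varepsilon^2w,\varepsilon\theta)$ is superconformal,
\begin{equation}\label{eq:hom2}
\boldsymbol\gamma_{\delta_\varepsilon y}(w,\theta)=\delta_\varepsilon\boldsymbol\gamma_y(\varepsilon^2w,\varepsilon\theta).
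\end{equation}

\subsection{Long necks}

Choose coordinates on $N$ centred at a point where $J=\ic$, and a complex frame of $T^{1,0}N$. Then $u$ takes values in $\C^n\oplus\Pi\C^n$. We consider~\eqref{eq:cyl} for $s\in[-l,l]$. The map $\varphi$ is $2\pi$-periodic in $t$. The spinor $\psi$ is periodic in the \emph{Ramond} case and antiperiodic in the \emph{Neveu--Schwarz} case.

The \emph{middle value} $x$ of $u$ is $u(0,0)\in X$ in the Ramond case and $\varphi(0,0)\in N$ in the Neveu--Schwarz case. Put $x_1=\gamma_x(-l)$ and $x_2=\gamma_x(l)$.

Fix a twist $\tau\in\R$. We use the coordinates $(s+l,t)$ at the first end and $(s-l,t-\tau)$ at the second. The \emph{boundary data} $\xi=(\xi_1,\xi_2)\in H^{5/2}$ are the negative frequency part of $u$ on the first boundary circle and the positive frequency part on the second. A \emph{window} is a subcylinder of fixed length at the middle or at one end.

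On a finite cylinder or a half-cylinder, let $\mu$ be one quarter of the distance to the boundary. Let $H^j_\mu$ have the norm $\sum_{|\alpha|\le j}\|e^\mu\partial^\alpha v\|_{L^2}$. A solution is \emph{small} if its body has $H^3$-norm less than a constant $r_1$ on every unit subcylinder.

Consider a quantity depending on $(l,\tau,x,\xi)$ as $l\to\infty$, with the souls of $x$ and $\xi$ bounded by a power of $l$. It is \emph{tempered} if it and each of its derivatives are bounded by a power of $l$. It is \emph{negligible} if it and each of its derivatives are $O(e^{-l/10})$. The constants may depend on $\Lambda$ and on the derivative. These notions do not change if $x$ is replaced by $x_1$ or $x_2$.

\begin{prop}\label{prop:neck}
There is $r_1>0$ such that the following holds for all sufficiently small $r>0$ and all large $l$, independently of $\Lambda$. Let the bodies of $x$ and $\xi$ have norm less than $r$.
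\begin{enumerate}
\item[(i)] There is exactly one small $H^3$-solution $u$ with middle value $x$ and boundary data $\xi$. It depends supersmoothly on $(l,\tau,x,\xi)$. If the souls vanish, then $\|u-x\|_{H^3_\mu}\le Cr$ and $\partial u/\partial x=\mathrm{id}+O(r)$.
\item[(ii)] On a middle window, $u-\gamma_x$ is negligible in every $C^j$-norm.
\item[(iii)] There are supersmooth families $G_j(x_j,\xi_j)$ of solutions on half-cylinders, $j=1,2$, such that $u-G_j(x_j,\xi_j)$ is negligible in $H^3$ on every window at the $j$-th end.
\item[(iv)] For $p\in N(\Lambda)$, the solution $G_j(p,\xi_j)$ is the unique small solution on the half-cylinder with boundary datum $\xi_j$ and $u-p\in H^3_\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the linear estimate.} Besides $\mu$ we use the weight
\[
\mu_1=\mu-\tfrac18\min(s+l,\,l).
\]
Both weights have slope at most $\frac14$ in absolute value, and both decrease at rate at least $\frac18$ away from $s=0$. For either weight consider the map
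\[
v\mapsto\big((\partial_s+\ic\partial_t)v,\ \xi_1(v),\ \xi_2(v),\ \text{middle value of }v\big),
\]
defined on the weighted $H^3$-space, with first entry in the weighted $H^2$-space. Multiply the norms of the last three entries by the exponential of the weight at $s=-l$, $l$ and $0$ respectively. We claim that this map is an isomorphism whose inverse is bounded independently of $l$.

The Fourier modes satisfy $v_j'-jv_j=f_j$, and $|j|\ge\frac12$ unless $j=0$. Integrate from $s=-l$ for $j<0$ and from $s=l$ for $j>0$. After conjugation by the weight, the kernel is at most $e^{-|j||s-s'|/2}$. For $j=0$ integrate outwards from $s=0$. The conjugated kernel is then at most $e^{-|s-s'|/8}$, and $v_0(0)$ is determined by the middle value and the other modes. Young's inequality bounds $v$ and its $t$-derivatives, and the equation bounds the $s$-derivatives. This proves the claim. On a half-cylinder the same holds for $\mu$ without a middle value; there the zero mode is integrated from infinity.

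\emph{Step 2: the body.} For $\varphi=x+v$ the equation is
\[
(\partial_s+\ic\partial_t)v=(\ic-J(x+v))\,\partial_tv .
\]
Multiplication by a function that is bounded in $H^2$ on unit subcylinders is bounded on both weighted $H^2$-spaces. For a small solution and small $r_1$, the right-hand side can therefore be absorbed in Step~1. This gives $\|v\|_{H^3_\mu}\le Cr$. For small $r$ the contraction principle gives exactly one solution in this ball.

Let $\mathcal D_0$ be the linearization of~\eqref{eq:cyl} at this solution. Since $V$ vanishes to second order along $N$, the operator $\mathcal D_0$ differs from $\partial_s+\ic\partial_t$ by $O(r)$ for both weights. So Step~1 holds for $\mathcal D_0$. On a constant $c$ we have $\mathcal D_0c=(d\JJ\cdot c)\,\partial_tv$, which has norm $O(r|c|)$ in $H^2_\mu$. This gives $\partial u/\partial x=\mathrm{id}+O(r)$.

\emph{Step 3: the soul.} Write $u=\gamma+v$ with $\gamma=\gamma_x$, so that $v$ has middle value zero. The equation is
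\[
\partial_sv+Q(\gamma,v)=0,\qquad Q(\gamma,v)=\JJ(\gamma+v)\partial_tv-V(\gamma+v)+V(\gamma).
\]
By Remark~\ref{rem:tri} it is solved uniquely, degree by degree, by inverting $\mathcal D_0$. We have $Q(\gamma,0)=0$, and $\gamma$ is polynomial in $s$. Hence $v$ is bounded in $H^3_\mu$ by a power of $l$. The linearization at $u$ is $\mathcal D_0$ plus a nilpotent operator whose norm is bounded by a power of $l$. By a finite Neumann series its inverse is bounded by a power of $l$, for both weights.

\emph{Step 4: length and twist.} Fix $K$ larger than the size of the window. Choose a smooth function $\rho_+$ with $\rho_+=0$ for $s\le K$ and $\rho_+=1$ for $s\ge K+1$. Put $\rho(s)=\rho_+(s)-\rho_+(-s)$. The map
\[
(s,t)\mapsto(s+\ell\rho(s),\ t+\vartheta\rho_+(s))
\]
identifies the cylinder with parameters $(l,\tau)$ with the one with parameters $(l+\ell,\tau+\vartheta)$. It preserves the coordinates on all windows. The equation becomes
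\begin{equation}\label{eq:stretch}
\partial_sv-\vartheta\rho_+'\,\partial_tv+(1+\ell\rho')\,Q(\gamma,v)=0,\qquad \gamma(s)=\gamma_x(s+\ell\rho(s)),
\end{equation}
and the side conditions are unchanged. This is a supersmooth equation between fixed Banach superspaces, and it also covers nilpotent $\ell$ and $\vartheta$. The implicit function theorem completes the proof of~(i).

Differentiating~\eqref{eq:stretch} at $\ell=\vartheta=0$ and using Step~3 shows inductively that $v$ is tempered in $H^3_\mu$. On a middle window $\mu\ge(l-K)/4$, so $v$ is negligible there in $H^3$. Interior elliptic estimates for the differentiated equations give~(ii).

\emph{Step 5: the ends.} Use $x_1$ as a parameter in place of $x$. Then
\[
\gamma(s)=\exp\big((s+l+\ell(1+\rho(s)))V\big)x_1 ,
\]
which does not depend on $\ell$ for $s\le-K-1$. We claim that every derivative of $v$ involving $\ell$, $\vartheta$ or $\xi_2$ is $O(l^Me^{-l/8})$ in $H^3_{\mu_1}$, for some $M$. Its equation has three kinds of source terms.
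\begin{itemize}
\item Terms containing an explicit derivative of~\eqref{eq:stretch} in $\ell$ or $\vartheta$. These are tempered in $H^2_\mu$ and supported in $s\ge-K-1$, where $\mu_1\le\mu-(l-K-1)/8$.
\item Products of a lower derivative of the same kind with factors that are tempered on unit subcylinders.
\item A variation of $\xi_2$, which carries the weight $e^{\mu_1(l)}=e^{-l/8}$.
\end{itemize}
The claim follows by induction from Step~3.

On a window at the first end $\mu_1\ge0$. So the derivatives of $u$ in $l$, $\tau$ and $\xi_2$, at fixed $x_1$, are negligible there. Integrating the $l$-derivative to infinity shows that $u$ converges, with all derivatives and with negligible error. The limit $G_1$ does not depend on $\tau$ or $\xi_2$. It is supersmooth and solves~\eqref{eq:cyl}. The second end is symmetric, which proves~(iii).

If $x_1=p\in N(\Lambda)$, then $\gamma$ is constant and the bound in Step~3 is uniform in $l$. Hence $G_1-p\in H^3_\mu$ by Fatou's lemma. Uniqueness follows from Steps~1 to~3 on the half-cylinder. This proves~(iv).
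\end{proof}

\section{Definition of super stable maps}\label{sec:def}

\subsection{Domains}

Let $\Sbar_{g,k}$ be the stack of stable supercurves of genus $g$ with $k$ Neveu--Schwarz punctures. We use the following results, which go back to Deligne and are proved in~\cite{FKP20}.

The stack $\Sbar_{g,k}$ is a smooth and proper Deligne--Mumford superstack of complex dimension $3g-3+k\,|\,2g-2+k$. Its reduced points are stable curves with a generalized spin structure. Near a node, the universal curve over an \'etale chart has one of two standard forms:
\begin{align*}
&\text{Neveu--Schwarz:}&&z_1z_2=-q^2,\quad z_1\theta_2=q\theta_1,\quad z_2\theta_1=-q\theta_2,\quad\theta_1\theta_2=0,\\
&\text{Ramond:}&&z_1z_2=q,\quad D=\partial_\theta+\theta(z_2\partial_{z_2}-z_1\partial_{z_1}).
\end{align*}
In the first case $(z_j,\theta_j)$ are superconformal coordinates on the two branches. The functions $q$ of the different nodes are part of a coordinate system on the chart. They are local equations for the branches of a canonical normal crossing divisor. Hence a change of standard coordinates multiplies each $q$ by a unit.

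Put $w=-\log z_1$ and $z_1z_2=e^{-L-\ic\tau}$. In the Neveu--Schwarz case put also $\theta=\ic\theta_1z_1^{-1/2}$. For $q\ne0$ the region $|z_1|,|z_2|\le e^{-s_0}$ is then a cylinder as in Proposition~\ref{prop:neck}. It has $l=L/2-s_0$, twist $\tau$, and midpoint $w=L/2$. For $q=0$ it is a pair of half-cylinders.

A \emph{chart of domains} $B$ is an \'etale chart of some $\Sbar_{g,k+m}$ with the last $m$ punctures forgotten, or a complex supermanifold with a holomorphic submersion to such a chart. We denote its family of curves by $\mathcal C$. For two charts, let $\Isom(B_1,B_2)$ be the space of isomorphisms between their $k$-punctured fibres. For \'etale charts it is locally the space of choices of $m_2$ points in the smooth locus of $\mathcal C_1$. It therefore submerses onto $B_1$ and $B_2$ and is again a chart of domains.

Let $\widetilde B$ be the smooth supermanifold obtained from $B$ by replacing each coordinate $q$ by $\zeta$, where
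\[
q=\frac{\zeta}{|\zeta|}\exp\big(-e^{1/|\zeta|}\big).
\]
This does not depend on coordinates. Indeed, if $q'=h_0q$ for a unit $h_0$, then
\[
\zeta'=\frac{h_0}{|h_0|}\,\zeta\,\Big(1+|\zeta|\log\big(1-e^{-1/|\zeta|}\log|h_0|\big)\Big)^{-1},
\]
which is smooth in $(\zeta,h_0)$. The map $\widetilde B\to B$ is a smooth homeomorphism and is a diffeomorphism over the smooth curves.

A \emph{domain} over a smooth supermanifold $P$ is given locally by smooth maps $P\to\widetilde B$. Isomorphisms of domains are given by smooth maps to $\widetilde{\Isom}(B_1,B_2)$. At a $\Lambda$-point where $\zeta$ has body zero we have $q=0$ exactly, because $q$ is flat at $\zeta=0$. At a Ramond node we put
\[
\varepsilon=L^{-1/2}=e^{-1/(2|\zeta|)}.
\]
This is also a smooth function of $\zeta$, flat at $0$.

\begin{lemma}\label{lem:coord}
For two systems of standard coordinates at a Ramond node, $z_1$ is a unit multiple of $z_1'$ or of $z_2'$. Write $D=\kappa D'$. Along $z_1=z_2=0$ we have $\kappa^2=1$ in the first case and $\kappa^2=-1$ in the second.
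\end{lemma}

\begin{proof}
Near the node the total space is a complex supermanifold. Each of the pairs $(z_1,z_2)$ and $(z_1',z_2')$ is part of a coordinate system, and $z_1'z_2'=h_0z_1z_2$. Let $\mathcal N$ be the ideal of nilpotents. Modulo $\mathcal N$ the first claim follows from unique factorization.

Suppose that, after relabelling and multiplying by units, $z_j'=z_j+n_j$ with $n_j\in\mathcal N^i$. Then $z_1n_2+z_2n_1$ is divisible by $z_1z_2$ in the free module $\mathcal N^i/\mathcal N^{i+1}$. So $n_j$ is divisible by $z_j$ there, and the first claim follows by induction on $i$.

Superconformality gives $\kappa^2=\partial_ww'+\theta'\partial_w\theta'$. The derivation $\partial_w$ maps holomorphic functions into the ideal $(z_1,z_2)$. This gives the second claim.
\end{proof}

\subsection{Super stable maps}

\begin{defn}\label{def:ssm}
A \emph{super stable map} over $\Lambda$ consists of a domain over $\Lambda$, a smooth map $\Phi$ from its normalization to $N$, and a point $y\in X(\Lambda)$ for each Ramond node. The map is super $J$-holomorphic away from the Ramond divisors, and the following conditions hold.
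\begin{enumerate}
\item[(a)] At a Neveu--Schwarz node the two values of $\Phi$ agree.
\item[(b)] At a Ramond node, $\Phi$ is constant on each of the two Ramond divisors. Its value is $\pi\exp(-\frac12V)y$ on the first and $\pi\exp(\frac12V)y$ on the second.
\item[(c)] The body is a stable map of class $A$.
\end{enumerate}
Under a change of standard coordinates, $y$ is replaced by $\delta_{1/\kappa}y$.
\end{defn}

The transformation rule is consistent with~(b), because $\delta_{\pm\ic}$ reverses $V$. Over $\R$ the point $y$ is the image of the node. So the reduced points are exactly the stable maps with a generalized spin structure on the domain, which we call \emph{stable spin maps}.

On a fibre where a Ramond node has been smoothed, we define $y$ as the rescaled middle value
\begin{equation}\label{eq:y}
y=\delta_{1/\varepsilon}\,\mathbf u(L/2,0).
\end{equation}

\begin{defn}\label{def:fam}
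A \emph{family of super stable maps} over $P$ consists of a domain over $P$ and a super stable map over each $\Lambda$-point of $P$, subject to three conditions.
\begin{enumerate}
\item[(F1)] Away from the nodes, the maps come from one smooth map on the total space.
\item[(F2)] The reduced map is continuous on the total space of reduced curves.
\item[(F3)] Near each Ramond node, the points $y$ come from a smooth map $P\to X$.
\end{enumerate}
These families form the stack $\Mbar$.
\end{defn}

Condition~(F3) refers to standard coordinates. We show in Lemma~\ref{lem:indep} that it does not depend on them.

\subsection{Gluing of necks}

\begin{lemma}\label{lem:remove}
Let $u$ be a solution on a half-cylinder and let $p\in N(\Lambda)$. Then $u-p\in H^3_\mu$ if and only if $\Phi$ extends smoothly with value $p$ over the Neveu--Schwarz point, respectively with constant value $p$ over the Ramond divisor.
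\end{lemma}

\begin{proof}
If $\Phi$ extends in this way, then $u-p=O(e^{-s/2})$ with all derivatives.

Conversely, let $u-p\in H^3_\mu$ and put $z=e^{-w}$. In the Neveu--Schwarz case the spinor in the disc coordinates is $O(|z|^{-1/4})$, and the pair solves~\eqref{eq:comp} on the punctured disc. In the Ramond case write $\psi=z\psi'$. Then $\psi'=O(|z|^{-3/4})$ and
\[
(\partial_{\bar z}\varphi)^{1,0}=\tfrac12\bar z\,\T(\bar\psi',\bar\psi'),\qquad
\nabla_{\bar z}\psi'=\tfrac12\bar z\,R(\bar\psi',\bar\psi')\psi'.
\]
Both systems are triangular and have smooth coefficients on the whole disc.

The body extends smoothly by removal of singularities~\cite[Theorem~4.1.2]{MS12}. Inductively, each further coefficient solves a linear Cauchy--Riemann equation with smooth data and is $o(|z|^{-1})$. It is therefore a distributional solution across $0$, hence smooth. Finally, in coordinates on $N$ the map $\Phi$ is $\varphi+\theta\psi+\bar\theta\bar\psi$ plus $\theta\bar\theta$ times a smooth expression bilinear in $\psi,\bar\psi$. So $\Phi$ extends as claimed.
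\end{proof}

For a Neveu--Schwarz neck we also write $y\in N$ for the middle value. At a node it is the common value of the two branches.

\begin{cor}\label{cor:glue}
Let $\zeta$ have small body. The small solutions on the neck over $\zeta$, subject to (a) or (b) if it is nodal, are parametrized bijectively by $(y,\xi)$ with small bodies. Their restrictions to windows at the ends are supersmooth in $(\zeta,y,\xi)$, including at $\zeta=0$.
\end{cor}

\begin{proof}
A negligible function extends by zero to a smooth function of $\zeta$ that is flat at $0$. Indeed, derivatives in $\zeta$ cost only powers of $l$ and of $1/|\zeta|$.

In the Ramond case apply Proposition~\ref{prop:neck} with $x=\delta_\varepsilon y$. We have $l\varepsilon^2=\frac12-s_0\varepsilon^2$, so~\eqref{eq:hom} gives
\[
x_1=\delta_\varepsilon\exp\big(-(\tfrac12-s_0\varepsilon^2)V\big)y,\qquad
x_2=\delta_\varepsilon\exp\big((\tfrac12-s_0\varepsilon^2)V\big)y .
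\]
These are smooth in $(\zeta,y)$. At $\zeta=0$ they are the two points in~(b). In the Neveu--Schwarz case $x_1=x_2=y$. The result now follows from Proposition~\ref{prop:neck} and Lemma~\ref{lem:remove}.
\end{proof}

\begin{lemma}\label{lem:indep}
Condition (F3) does not depend on the standard coordinates.
\end{lemma}

\begin{proof}
Only points of $P$ with a nodal fibre matter. Fix one and take $s_0$ large. By~(F2) and interior estimates, the solutions on nearby necks are small. Their boundary data $\xi$ are smooth on $P$ by~(F1). So the family is given on the neck by Corollary~\ref{cor:glue}, with smooth parameters $(\zeta,y,\xi)$.

The midpoint for a second coordinate system is the section
\[
z_1'=e^{-L'/2},\qquad z_2'=e^{-L'/2}\,\zeta'/|\zeta'|,\qquad\theta'=0 ,
\]
which is smooth over $\widetilde B$. We have $L'=L-\log|h_0|$. By Lemma~\ref{lem:coord}, in the first coordinates this section is $\theta=\theta_0$ together with $w=L/2+w_0$ or $w=L/2+\ic\tau+w_0$. Here $w_0$ and $\theta_0$ are smooth functions on $P$.

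On a middle window $\mathbf u$ differs from $\boldsymbol\gamma_{\delta_\varepsilon y}(w-L/2,\theta)$ by a negligible term, by Proposition~\ref{prop:neck}(ii). The latter map does not depend on $\operatorname{Im}w$. The factor $1/\varepsilon'$ is tempered. Hence~\eqref{eq:y} and~\eqref{eq:hom2} give
\[
y'=\delta_{\varepsilon/(\kappa\varepsilon')}\,\boldsymbol\gamma_y(\varepsilon^2w_0,\varepsilon\theta_0)+\text{negligible},
\qquad \varepsilon/\varepsilon'=(1-\varepsilon^2\log|h_0|)^{1/2}.
\]
The right-hand side is smooth on $P$. On nodal fibres it equals $\delta_{1/\kappa}y$, as required by Definition~\ref{def:ssm}.
\end{proof}

\section{The moduli space of super stable maps}\label{sec:moduli}

\subsection{Thickened moduli spaces}\label{sec:thick}

For a stable spin map $\varphi$, the linearization of~\eqref{eq:comp} splits into two operators on the normalization.
\begin{itemize}
\item The even part is the usual linearized Cauchy--Riemann operator $D_\varphi$. It acts on sections of $\varphi^*TN$ whose values agree at the nodes.
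\item The odd part is the twisted Dirac operator $\Dirac_\varphi=\nabla^{0,1}$. It acts on sections of $\mathcal L\otimes\varphi^*T^{1,0}N$ that vanish at the Ramond points.
\end{itemize}
On the cylindrical ends we complete them to operators $H^3_\mu\to H^2_\mu$, adding the constant limits in the case of $D_\varphi$. Since $0<\frac14<\frac12$, these are the standard Fredholm realizations of the two operators.

The index of $D_\varphi$ is $2n(1-g)+2c_1(A)$. Suppose there are $\varrho$ Ramond nodes. Then $\mathcal L^2$ is the canonical bundle of the normalization twisted by $2\varrho$ points. By Riemann--Roch, $\Dirac_\varphi$ has complex index $c_1(A)+n\varrho-2n\varrho$. The odd parts of the points $y$ supply $n\varrho$ further complex parameters, on which the linearization vanishes. So the total index is
\begin{equation}\label{eq:index}
2n(1-g)+2c_1(A)\ \big|\ 2c_1(A).
\end{equation}

\begin{defn}
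A \emph{thickening datum} $\alpha=(B,E,\lambda)$ consists of a chart of domains $B$, a finite-dimensional super vector space $E$, and sections $\lambda(e)$ over $\mathcal C\times N$ as in Proposition~\ref{prop:comp}. These are linear in $e\in E$ and vanish near the nodes.

Let $\mathcal M(\alpha)$ be the functor of families as in Definition~\ref{def:fam}, with a given map $P\to\widetilde B$ and a smooth map $e\colon P\to E$. The equation is now $\Xi=\lambda(e)$, and stability is not required.

At a reduced point $o$ with $e=0$, let $\mathfrak D_o$ be the linearization of $\mathcal E$ in $(\varphi,\psi,y,e)$. We call $o$ \emph{regular} if $\mathfrak D_o$ is surjective.
\end{defn}

Every stable spin map is regular for some datum. Indeed, smooth sections with compact support away from the nodes are dense in the target of $\mathfrak D_o$. So finitely many such sections $f$, each supported in a coordinate patch, span the cokernel. A section $\lambda$ that restricts to $\bar\theta f$ along the graph of $\varphi$ contributes $\pm f$ to the first equation. One that restricts to $\theta\bar\theta f$, with an odd parameter, contributes $\pm f$ to the second.

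\begin{prop}\label{prop:rep}
Near a regular point $o$, the functor $\mathcal M(\alpha)$ is represented by a smooth supermanifold that submerses onto $\widetilde B$. Its relative tangent space at $o$ is $\ker\mathfrak D_o$, and its relative dimension is $\dim E$ plus~\eqref{eq:index}. Its topology is that of convergence of the domain and of $e$, together with uniform convergence of the reduced maps on the universal curve. All nearby reduced points with $e=0$ are regular.
\end{prop}

\begin{proof}
\emph{The equation.} Choose $s_0$ so large that the necks avoid the support of $\lambda$. We also require that on the necks the map of $o$ is small, with data well inside the range of Proposition~\ref{prop:neck}.

The complement of the open necks is a smooth family of compact super Riemann surfaces with boundary. Near its boundary it is trivialized by the standard coordinates. Choose a horizontal distribution that is the product one near the boundary, and use parallel transport along rays in $B$. After shrinking $B$, this extends the trivialization to the whole family. We obtain an underlying even manifold $\Sigma\times B$ that continues the one given by $\theta=0$ on the necks. In the same way we trivialize $\mathcal L$ in the direction of $B$.

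Using the exponential map and parallel transport on $N$, the $H^3$-pairs $u=(\varphi,\psi)$ on $\Sigma$ near $o$ form a Banach superdomain. Let $G(\zeta,y,\xi)$ denote the boundary values of the neck solutions of Corollary~\ref{cor:glue}, for all necks together. For $b\in\widetilde B$ define
\[
\mathcal F(b,e,u,y,\xi)=\big(\mathcal E(u;e),\ u|_{\partial\Sigma}-G(\zeta,y,\xi)\big)\in H^2(\Sigma)\oplus H^{5/2}(\partial\Sigma).
\]
Here $\mathcal E$ is formed on the fibre over $b$, and the $\zeta$ are among the coordinates of $b$. The first entry is supersmooth by Proposition~\ref{prop:comp} and Sobolev multiplication. The second is supersmooth by Corollary~\ref{cor:glue}.

\emph{Its zeros.} Take a supersmooth family of zeros of $\mathcal F$ over $P$. Along $\partial\Sigma$, the solutions on the two sides have the same trace and satisfy the same first order equation. So they join to a solution of class $H^3$. By Remark~\ref{rem:tri} it is smooth in the curve and in $P$ away from the nodes. This gives~(F1). The bound in Proposition~\ref{prop:neck}(i) gives~(F2), and~(F3) holds because $y$ is one of the variables.

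Conversely, take a family in $\mathcal M(\alpha)$ whose reduced fibres are uniformly close to $o$. By interior estimates they are $H^3$-close to $o$ on $\Sigma$ and small on the necks. By Corollary~\ref{cor:glue} each $\Lambda$-point of $P$ then defines a unique zero of $\mathcal F$. The variables $b,e,u,\xi$ and the Ramond points $y$ are smooth on $P$ by definition.

It remains to consider the point $y$ of a Neveu--Schwarz neck. The mean of $\varphi$ over the first boundary circle is smooth on $P$. It is also a supersmooth function of $(\zeta,y,\xi)$, with $y$-derivative $\mathrm{id}+O(r)$. The body of $y$ is continuous by~(F2). So $y$ is smooth by the implicit function theorem.

Thus $\mathcal M(\alpha)=\mathcal F^{-1}(0)$ near $o$, as functors. The same estimates identify the topologies.

\emph{Its differential.} Let $\mathcal F'$ be the derivative of $\mathcal F$ in $(e,u,y,\xi)$ at a reduced zero with $e=0$. Cut the curve along $\partial\Sigma$. Regard $\mathfrak D$ as an operator from continuous, piecewise $H^3$ sections to piecewise $H^2$ sections. This changes neither its kernel nor its cokernel. Indeed, an $H^1$-solution with piecewise $H^2$ right-hand side is piecewise $H^3$, by tangential difference quotients and the equation. The kernel and cokernel also stay the same if we allow jumps along $\partial\Sigma$ and add the jump as a further component of the operator.

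On the necks the linearized operator is surjective, by Steps~1 and~2 of Proposition~\ref{prop:neck}. Its kernel, including the odd variation of $y$ at a Ramond node, is parametrized by the variations of $(y,\xi)$. This is Corollary~\ref{cor:glue} for $\Lambda$ with one or two generators. Restricting to this kernel on the necks turns the operator with jumps into $\mathcal F'$. Hence $\mathcal F'$ and $\mathfrak D$ have the same kernel and cokernel.

At $o$ the operator $\mathcal F'$ is therefore Fredholm and surjective. The implicit function theorem gives the supermanifold and the submersion. Surjectivity of $\mathcal F'$ is an open condition, which gives the last claim.
\end{proof}

\subsection{Charts for $\Mbar$}

Let $\varphi\colon C\to N$ be a stable spin map. Its automorphism group $\Gamma$ is finite, because stable maps and generalized spin structures have finite automorphism groups.

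The map is non-constant on every unstable component. So we can choose a $\Gamma$-invariant set of smooth unmarked points $p_1,\dots,p_m$ with $d\varphi(p_j)\ne0$ that makes $C$ stable. Choose smooth complex-valued functions $H_j$ near $\varphi(p_j)$, the same along each orbit. We require that $H_j\circ\varphi$ vanishes at $p_j$ and has non-zero complex linear differential there.

Let $B$ be a small chart of $\Sbar_{g,k+m}$ at $C$. The group $\Gamma$ acts on it and permutes the additional punctures $\sigma_j$. Choose $(E,\lambda)$ so that $\varphi$ is regular. Replacing $E$ by the direct sum of its translates, we may assume that $\alpha=(B,E,\lambda)$ is $\Gamma$-equivariant. Define $U\subset\mathcal M(\alpha)$ near $\varphi$ by the conditions
\begin{equation}\label{eq:slice}
H_j\circ\Phi=0,\qquad D(H_j\circ\Phi)=0\qquad\text{at }\sigma_j,\quad j=1,\dots,m,
\end{equation}
and put $\fs=e$.

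\begin{prop}\label{prop:chart}
After shrinking, $(U,E,\fs,\Gamma)$ is a chart as in Theorem~A(ii).
\end{prop}

\begin{proof}
At the central point, $\Phi(w,\theta)=\varphi(w)$ and $D(H_j\circ\Phi)=\theta\,\partial_w(H_j\circ\varphi)$. So the map
\[
(w,\theta)\mapsto\big(H_j\circ\Phi,\ D(H_j\circ\Phi)\big)
\]
has invertible differential at $p_j$. Moving the punctures $\sigma_j$, while keeping the curve, the map and $e=0$, gives a family in $\mathcal M(\alpha)$. Along it the conditions~\eqref{eq:slice} have invertible differential. Hence $U$ is a subsupermanifold of codimension $2m|2m$.

We have $\dim\widetilde B=2(3g-3+k+m)\,|\,2(2g-2+k+m)$. Together with Proposition~\ref{prop:rep} this gives the dimension formula. The group $\Gamma$ acts on the functor by Lemma~\ref{lem:indep}, hence smoothly on a small invariant $U$. The evaluation maps are smooth by~(F1).

Consider any family of super stable maps with a fibre close to $\varphi$. By the implicit function theorem it has, locally on its base, unique sections $\sigma_j$ near the $p_j$ that satisfy~\eqref{eq:slice}. They define a map to $\widetilde B$, and thus a local lift of the family to $\fs^{-1}(0)$. Conversely, stability is an open condition, so the families in $\fs^{-1}(0)$ are stable.

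It remains to compare two lifts. An isomorphism between stable maps close to $\varphi$ is close to an automorphism of $\varphi$, as in the classical construction~\cite{FO99}. By uniqueness of the sections, it permutes the $\sigma_j$. Since $\Sbar_{g,k+m}$ is a separated Deligne--Mumford stack, the isomorphism is then induced by a unique automorphism of the spin curve $C$ that preserves the set of the $p_j$. There are finitely many of those, and for small $U$ only the ones preserving $\varphi$ occur. So two lifts differ locally by a unique element of $\Gamma$.
\end{proof}

We shrink each chart so that two conditions hold at all reduced points of $\fs^{-1}(0)$: the point is regular, and~\eqref{eq:slice} has invertible differential in the $\sigma_j$.

\begin{prop}\label{prop:sum}
These charts are compatible in the sense of Theorem~A(iii).
\end{prop}

\begin{proof}
Let $B_I$ be the iterated space of isomorphisms between the fibres of the $B_j$, $j\in I$. Put $E_I=\bigoplus E_j$ and $\lambda_I=\sum\lambda_j$. This is a thickening datum with an action of $\prod\Gamma_j$. In its thickened moduli space impose the conditions~\eqref{eq:slice} of all the charts.

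The locus $e=0$ contains, as an open subset, the fibre product of the $\fs_j^{-1}(0)$ over $\Mbar$. The quotient of this fibre product by $\prod\Gamma_j$ is the intersection of the images of the charts. Its points are regular, because each $\lambda_j$ alone spans the cokernel. As before, Proposition~\ref{prop:rep} and moving the punctures show that a small invariant neighbourhood $U_I$ of it is a supermanifold.

Let $\emptyset\ne I'\subset I$. Since $\lambda_{I'}$ already spans the cokernel, the projection of $\ker\mathfrak D$ to $\bigoplus_{j\in I\setminus I'}E_j$ is surjective. By moving the punctures we can correct any such vector to one tangent to $U_I$, without changing its $e$-component. So, after shrinking $U_I$, the components $e_j$ with $j\in I\setminus I'$ form a submersion.

Where these components vanish, a family in $U_I$ is a family in $U_{I'}$ together with further punctures that satisfy~\eqref{eq:slice}. Such punctures exist and are locally unique, by the implicit function theorem. So the map to $U_{I'}$ is \'etale.
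\end{proof}

\begin{proof}[Proof of Theorem~A]
Parts~(ii) and~(iii) are Propositions~\ref{prop:chart} and~\ref{prop:sum}. If $D_\varphi$ and $\Dirac_\varphi$ are surjective, then $\varphi$ is regular for $E=0$. This gives~(iv).

Over smooth domains $\widetilde B=B$, and~(F2) and~(F3) follow from~(F1). So the open locus is as stated in~(i). By Proposition~\ref{prop:rep}, the underlying topology is the Gromov topology together with convergence of the spin structures.

Take a sequence of stable spin maps. The classical space of stable maps is compact and Hausdorff~\cite{FO99}, so a subsequence of the maps converges. After adding $m$ marked points, their domains converge as stable curves. By properness of $\Sbar_{g,k+m}$, a further subsequence of the spin curves converges. This proves compactness. Limits are unique, because the limiting stable map is unique and $\Sbar_{g,k+m}$ is separated.
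\end{proof}

\subsection{The Nijenhuis obstruction}

In this section we identify $T^{1,0}N$ with $TN$.

\begin{proof}[Proof of Theorem~B]
We drop the index $m$. Choose $s_0$ so large that $\varphi$ is small on the neck, with data of size $r$, where $r$ is small compared with the constants below. By interior estimates, the boundary values of $\psi^1,\psi^2,\eta$ on the neck are bounded in $H^{5/2}$. We use the operator $\mathcal D_0$ from Step~2 of Proposition~\ref{prop:neck}.

We have $\mathcal D_0\psi^j=0$. Write $\psi^j=a^j+v$, where $v$ has middle value zero. Since $\|\mathcal D_0a^j\|_{H^2_\mu}\le Cr|a^j|$, we get
\[
\|v\|_{H^3_\mu}\le C+Cr|a^j| .
\]
Evaluating at an end gives $|a^j|\le C+Cr|a^j|$. Hence $a^j$ is bounded, and $\psi^j-a^j$ is bounded in $H^3_\mu$.

The coefficient of $\beta_1\beta_2$ in~\eqref{eq:cyl} is
\[
\mathcal D_0\eta=-2\T(\psi^1,\psi^2)=c+f,\qquad c=-2\T_{\varphi(0,0)}(a^1,a^2),
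\]
where $f$ is bounded in $H^2_\mu$. Put $\eta_0=\eta(0,0)$ and write $\eta=\eta_0+sc+v$. Then
\[
\mathcal D_0v=f-\big(dJ\cdot(\eta_0+sc)\big)\partial_t\varphi,\qquad\text{so}\qquad
\|v\|_{H^3_\mu}\le C+Cr\,(|\eta_0|+l|c|).
\]
Evaluating at both ends gives $|\eta_0\pm lc|\le C+Cr(|\eta_0|+l|c|)$. Therefore $l|c|$ is bounded, which is the asserted estimate.

Suppose now that the spinors converge away from the nodes. Let $a^j$ be a limit point of the middle values. By Fatou's lemma, the limit spinor differs from $a^j$ by an element of $H^3_\mu$ on each half-cylinder. So $a^j$ is its value at the node, and $\T(a^1,a^2)=0$.
\end{proof}

\begin{ex}[Plane cubics]\label{ex:cubic}
Let $N=\mathbb{CP}^2$ and $g=k=1$, and let $A$ be the class of degree three. Let $\varphi$ be the inclusion of an irreducible cubic with a node at $p$. Choose a locally free spin structure, so that the node is of Ramond type.

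On the normalization $\mathbb P^1$ the bundle $\mathcal L$ is trivial, and $\varphi^*TN$ is a quotient of $\mathcal O(3)^3$. Hence $H^1(\varphi^*TN(-2))=0$. So both linearized operators are surjective even on sections that vanish at the two preimages of the node. This property is open, and the orbit of $\varphi$ under $\mathrm U(3)$ is compact. Therefore, for every $J$ close to the standard structure and every $p$, there is such a $J$-holomorphic cubic with node at $p$. It carries holomorphic twisted spinors with any prescribed value at the node.

If $J$ is not integrable, choose $p$ and two such spinors $\psi^1,\psi^2$ whose values satisfy $\T(a^1,a^2)\ne0$. Suppose that the moduli space extended over this cubic as it does in algebraic geometry. That is, suppose there were a supermanifold with the following properties:
\begin{itemize}
\item it submerses onto the chart of domains;
\item it carries a family of super $J$-holomorphic curves satisfying (F1) and (F2);
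\item its odd relative tangent space at $\varphi$ consists of all holomorphic twisted spinors on the nodal curve.
\end{itemize}
In coordinates adapted to the submersion, the point $\beta_1\psi^1+\beta_2\psi^2$ would be a limit of points lying over smooth spin curves. This contradicts Theorem~B. So no such extension exists, although the linearized problem is unobstructed.

By Theorem~A(iv), on the other hand, $\overline{\mathcal M}_{1,1}(A)$ is a smooth superorbifold near this cubic. The missing spinors are replaced by the odd part of $y$. By condition~(b), the point $y=(p,\beta_1a^1+\beta_2a^2)$ separates the two branches by $-2\beta_1\beta_2\T(a^1,a^2)$.
\end{ex}

\end{document}
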